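\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=28mm]{geometry}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\kk}{\Bbbk}
\newcommand{\R}{\mathscr R}
\newcommand{\RL}{\R^\Lambda_\beta}
\newcommand{\Rgen}{\R^{\rm gen}_\beta}
\newcommand{\tR}{\widetilde{\R}}
\newcommand{\hR}{\widehat{\R}}
\newcommand{\tG}{\widetilde\Gamma}
\newcommand{\hG}{\widehat\Gamma}
\newcommand{\tL}{\tilde\Lambda}
\newcommand{\hL}{\hat\Lambda}
\newcommand{\PP}{\mathscr P_\beta}
\newcommand{\II}{\mathscr I}
\newcommand{\NH}{\mathscr N}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\DeclareMathOperator{\defect}{def}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}
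\DeclareMathOperator{\im}{im}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}
\newtheorem*{THEOREM}{Main Theorem}
\swapnumbers\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Defn}[equation]{Definition}
\newtheorem{Example}[equation]{Example}

\begin{document}
\title[Graded cellular bases for arbitrary quivers]{Graded cellular bases for the blocks of cyclotomic Khovanov--Lauda--Rouquier algebras of arbitrary quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every quiver without loops, we determine which blocks of the cyclotomic Khovanov--Lauda--Rouquier algebras are cellular for all parameters, with respect to the standard anti-involution. We construct homogeneous cellular bases of these blocks over any commutative ring.
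\end{abstract}
\maketitle

\section{Introduction}

Khovanov and Lauda~\cite{KL} and Rouquier~\cite{R} attached a graded algebra $\RL$ to a quiver~$\Gamma$, a dominant weight $\Lambda$ and an element $\beta$ of the positive root lattice. We call these algebras blocks. When $\Gamma$ is a line or a cycle, Hu and Mathas~\cite{HM} gave a graded cellular basis of $\RL$, under a restriction on the ground ring which Li~\cite{Li} later removed.

Further cellular bases in type~$A$ were found by Webster~\cite{W3} and Bowman~\cite{Bow}. Evseev and Mathas~\cite{EM} proved that in affine types $A$ and $C$ the cellular structure extends to a deformation of the parameters. Mathas and Tubbenhauer~\cite{MT1,MT2,MT3} studied cellular and sandwich cellular bases in the finite types and in several affine types. In the other direction, zigzag algebras of types $D$ and $E$ are not cellular~\cite{ET}. Non-cellular cyclotomic KLR algebras appear in~\cite{MT3}, where a sketch for affine type~$D$ is credited to Evseev and Kleshchev.

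This paper treats each block separately, for an arbitrary quiver without loops. Write $\Lambda=\Lambda_{o_1}+\dots+\Lambda_{o_\ell}$. Let $\hG$ be the forest whose $l$th tree is the universal cover of $\Gamma$ based at $o_l$, and let $\hL$ be the sum of the fundamental weights at the $\ell$ base points. Let $\PP$ be the finite set of elements $\gamma$ of the positive root lattice of $\hG$ such that $\gamma$ projects to $\beta$ and $\hL-\gamma$ is a weight of the highest weight module $V(\hL)$. We call $(\Lambda,\beta)$ \textbf{isolated} if all of these elements have defect zero:
\[
 (\hL,\gamma)=\tfrac12(\gamma,\gamma)\qquad\text{for all }\gamma\in\PP.
\]
In type $A$ this always holds, and $\PP$ is the set of multipartitions in the block.

The relations of $\RL$ depend on parameters (Definition~\ref{KLR}). Let $\Rgen$ be the complex algebra with the generic parameters of \S5.2, and let $*$ be the anti-involution which fixes the generators.

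\begin{THEOREM}
Suppose that $\Gamma$ is a finite quiver without loops and that $\Lambda-\beta$ is a weight of $V(\Lambda)$. The following are equivalent.
\begin{enumerate}
\item The pair $(\Lambda,\beta)$ is isolated.
\item Over every commutative ring, and for all parameters, $\RL$ is cellular with respect to~$*$.
\item $\Rgen$ is cellular with respect to $*$.
\item $\Rgen$ is semisimple.
\end{enumerate}
In this case the elements $\{\psi_{\fs\ft}\mid\gamma\in\PP\text{ and }\fs,\ft\in T(\gamma)\}$ of Definition~\ref{psi} form a cellular basis of $\RL$. For homogeneous parameters this is a graded cellular basis, with $\deg\psi_{\fs\ft}=\deg\fs+\deg\ft$.
\end{THEOREM}

The criterion is easy to apply. For example, $(\Lambda,\beta)$ is isolated for every $\Lambda$ whenever $\beta$ has coefficient~$1$ at each branch vertex of its support (Corollary~\ref{allLambda}). This covers type $A$, and it gives graded cellular blocks of every level for every quiver. By contrast, if $\Gamma$ is a tree and $\Lambda$ is fundamental, then no block of positive defect is cellular with respect to $*$ over $\C$, even for the standard parameters (Corollary~\ref{trees}).

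The basis comes from a structure theorem which holds for \emph{every} block: $\RL$ has a chain of graded ideals whose layers are copies of the algebras $\hR^{\hL}_\gamma$ of the forest, for $\gamma\in\PP$ (Theorem~\ref{universal}). We prove this using Webster's weighted KLR algebras~\cite{W2}. The method of ordering idempotents by the positions of their strands comes from~\cite{W3,Bow,MT1}, and separating the $\ell$ fundamental weights corresponds to Webster's stratification of tensor product algebras~\cite{W1}. Covering quivers are known to describe torus fixed points in quiver moduli~\cite{Rei,MO}, which explains the word ``isolated''. Weist~\cite{Wei} iterated that description to reach the universal cover, and Losev~\cite{Los} used fixed points to stratify categories~$\mathcal O$. Our proofs use no geometry.

For the converse, we show that cellularity forces a quadratic inequality on the Grothendieck group. We then use the categorical action of the Kac--Moody algebra to carry a violation of this inequality from type $D_4$ to every block that is not isolated.

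Our results have two limitations. We consider only symmetric Cartan matrices. Also, the converse concerns $*$ and the generic parameters. Outside Corollary~\ref{trees}, we do not decide whether a block that is not isolated can be cellular at special parameters.

Section~2 fixes notation and introduces coverings. Section~3 constructs the chain of ideals, and section~4 refines it to a cellular basis. Section~5 proves the converse.

\section{Cyclotomic KLR algebras and coverings}

This section recalls the algebras and the theorems of Kang and Kashiwara that we need. All quivers are locally finite and have no loops. Each computation involves finitely many vertices, so results stated for finite quivers apply.

\subsection{Weights}
Let $\Gamma$ have vertex set $I$. Set $(\alpha_i,\alpha_i)=2$, and for $i\ne j$ let $-(\alpha_i,\alpha_j)$ be the number of arrows between $i$ and $j$. Fix \textbf{marked vertices} $o_1,\dots,o_\ell\in I$ and put $\Lambda=\sum_l\Lambda_{o_l}$. Let $V(\Lambda)$ be the irreducible highest weight module of the Kac--Moody algebra, with Chevalley generators $E_i,F_i$ and highest weight vector $v_\Lambda$. Let $V_\Z$ be the lattice generated from $v_\Lambda$ by the divided powers $F_i^{(k)}$. The Shapovalov form $\langle\ ,\ \rangle$ makes $E_i$ and $F_i$ adjoint and has $\langle v_\Lambda,v_\Lambda\rangle=1$.

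For $\lambda=\Lambda-\beta$, where $\beta=\sum_i\beta(i)\alpha_i\in Q_+$, write $\lambda_i=(\lambda,\alpha_i)$. The \textbf{defect} of $\lambda$ is $\defect\lambda=(\Lambda,\beta)-\frac12(\beta,\beta)$, so
\begin{equation}\label{def}
 \defect(\lambda-k\alpha_i)=\defect\lambda+k(\lambda_i-k).
\end{equation}
By a \textbf{weight} we mean a weight of $V(\Lambda)$. We use the following facts from \cite[Chapters~3 and~11]{Kac}. If $\Lambda-\beta$ is a weight, then every connected component of $\supp\beta$ contains a marked vertex. A weight has non-negative defect, and has defect zero if and only if it is \textbf{extremal}, that is, conjugate to $\Lambda$ under the Weyl group. The only dominant extremal weight is~$\Lambda$.

An extremal weight $\xi$ is at an end of each of its $\alpha_i$-strings. Its weight space in $V_\Z$ is spanned by a vector of norm~$1$,
\begin{equation}\label{extvec}
 v_\xi=F_{j_r}^{(m_r)}\cdots F_{j_1}^{(m_1)}v_\Lambda,
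\end{equation}
where each factor runs from the top to the bottom of a string. This vector depends only on~$\xi$.

\subsection{Cyclotomic KLR algebras}
Let $\mathcal O$ be a commutative ring. A choice of \textbf{parameters} consists of $z_1,\dots,z_\ell\in\mathcal O$ and, for each arrow $h$, a polynomial
\[
 Q_h(u,v)=t_hv-t'_hu-c_h,\qquad t_h,t_h'\in\mathcal O^\times,\quad c_h\in\mathcal O.
\]
Put $Q_{ii}=0$ and $Q_{ij}(u,v)=\prod_{h:i\to j}Q_h(u,v)\prod_{h:j\to i}Q_h(v,u)$ for $i\ne j$. The \textbf{standard} parameters, used in~\cite{HM}, are $t_h=t_h'=1$ and $c_h=z_l=0$. If $\beta$ has height $n$, let $I^\beta=\{\bi\in I^n\mid\alpha_{i_1}+\dots+\alpha_{i_n}=\beta\}$.

\begin{Defn}\label{KLR}
The algebra $\R_\beta$ is generated by orthogonal idempotents $e(\bi)$, for $\bi\in I^\beta$, with sum~$1$, and by $y_1,\dots,y_n,\psi_1,\dots,\psi_{n-1}$. The $y_r$ commute with each other and with the $e(\bi)$, and
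\begin{gather*}
 \psi_re(\bi)=e(s_r\bi)\psi_r,\qquad \psi_r\psi_s=\psi_s\psi_r\quad\text{if }|r-s|>1,\\
 (\psi_ry_k-y_{s_r(k)}\psi_r)e(\bi)=\delta_{i_ri_{r+1}}(\delta_{k,r+1}-\delta_{kr})e(\bi),\qquad
 \psi_r^2e(\bi)=Q_{i_ri_{r+1}}(y_r,y_{r+1})e(\bi),\\
 (\psi_{r+1}\psi_r\psi_{r+1}-\psi_r\psi_{r+1}\psi_r)e(\bi)=\delta_{i_ri_{r+2}}
 \frac{Q_{i_ri_{r+1}}(y_r,y_{r+1})-Q_{i_ri_{r+1}}(y_{r+2},y_{r+1})}{y_r-y_{r+2}}e(\bi).
\end{gather*}
The \textbf{cyclotomic KLR algebra} is $\RL=\R_\beta/\II$, where the ideal $\II$ is generated by the elements $\prod_{l:\,o_l=i_1}(y_1-z_l)\,e(\bi)$.
\end{Defn}

The parameters are \textbf{homogeneous} if $\mathcal O$ is graded, possibly trivially, with $t_h,t_h'\in\mathcal O_0$ and $c_h,z_l\in\mathcal O_2$. The algebras are then graded by $\deg y_r=2$ and $\deg\psi_re(\bi)=-(\alpha_{i_r},\alpha_{i_{r+1}})$. For the finite quiver of the Main Theorem, every choice of parameters is a specialization of the homogeneous parameters over
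\[
 \kk=\Z[t_h^{\pm1},t_h'^{\pm1},c_h,z_l].
\]
We work over $\kk$ until the end of section~4.

Write $F_\bi=F_{i_n}\cdots F_{i_1}$ and $e(\beta,i)=\sum_{\bi\in I^\beta}e(i_1,\dots,i_n,i)$.

\begin{Theorem}[{Kang--Kashiwara~\cite[Theorems~4.5, 5.2 and~6.2]{KK}; see also \cite[\S3]{Kas}}]\label{KK}\leavevmode
\begin{enumerate}
\item $\R^\Lambda_{\beta+\alpha_i}e(\beta,i)$ is a finitely generated projective right $\RL$-module. Hence $\RL$ is finitely generated and projective over the ground ring.
\item Let $m=(\Lambda-\beta,\alpha_i)$, $M'=e(\beta,i)\R^\Lambda_{\beta+\alpha_i}e(\beta,i)$ and
\[
 M=\RL e(\beta-\alpha_i,i)\otimes_{\R^\Lambda_{\beta-\alpha_i}}e(\beta-\alpha_i,i)\RL.
\]
Then $M\oplus(\RL)^{\oplus m}\cong M'$ if $m\ge0$, and $M\cong M'\oplus(\RL)^{\oplus -m}$ if $m\le0$. The component $M\to M'$ is $x\otimes x'\mapsto x\psi_nx'$. The other components are $x\mapsto xy_{n+1}^k$ and $x\otimes x'\mapsto xy_n^kx'$, respectively, for $0\le k<|m|$.
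\item Over a field, with $c_h=z_l=0$, the Grothendieck group of finitely generated projective right modules of $\bigoplus_\beta\RL$ is $V_\Z$. Restriction and induction act as $E_i$ and $F_i$.
\end{enumerate}
\end{Theorem}

In (c) we have $[e(\bi)\RL]=F_\bi v_\Lambda$, and adjunction shows that $\dim\operatorname{Hom}$ is the Shapovalov form. By (a), it follows that over $\kk$
\begin{equation}\label{rank}
 \rank e(\bi)\RL e(\bj)=\langle F_\bi v_\Lambda,F_\bj v_\Lambda\rangle.
\end{equation}

\subsection{Coverings}
A \textbf{covering} of $\Gamma$ is a morphism of quivers $\pi:\tG\to\Gamma$ which maps the arrows at each vertex $a$ bijectively to the arrows at $\pi a$, together with marked vertices $\tilde o_l\in\pi^{-1}(o_l)$. We do not require $\pi$ to be surjective. We pull the parameters back to $\tG$ and use tildes for the objects attached to it. The forest $\hG$ is the \textbf{universal covering}: it covers every covering of $\Gamma$, compatibly with the marks.

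Let $\PP(\tG)$ be the set of $\gamma$ such that $\pi\gamma=\beta$ and $\tL-\gamma$ is a weight. We call $\tL-\gamma$ a \textbf{lift} of $\Lambda-\beta$. The support of such a $\gamma$ lies within distance $n-1$ of the marked vertices, so $\PP(\tG)$ is finite.

\begin{Lemma}\label{cover}
Suppose that $\pi:\tG\to\Gamma$ is a covering and that $\lambda=\tL-\gamma$.
\begin{enumerate}
\item $(\pi\lambda)_i=\sum_{a\in\pi^{-1}(i)}\lambda_a$.
\item $\rank\RL=\sum_{\gamma\in\PP(\tG)}\rank\tR^{\tL}_\gamma$.
\item If $\lambda$ is a non-extremal weight then so is $\pi\lambda$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Part (a) follows from the definition of a covering. By (a), the adjoint operators $\sum_{\pi a=i}E_a$ and $\sum_{\pi a=i}F_a$ on $V(\tL)$ satisfy the commutation relations between the $E_i$ and the $F_j$. These relations determine the right side of \eqref{rank}. It therefore equals $\sum\langle F_\ba v_{\tL},F_\bb v_{\tL}\rangle$, summed over the words $\ba$ above $\bi$ and $\bb$ above~$\bj$. This proves (b), and shows that $\pi$ maps weights to weights.

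The vertices above $i$ are pairwise non-adjacent, and the product of their reflections lifts the reflection in $\alpha_i$. So if $\pi\lambda$ is extremal, then a conjugate of $\lambda$ projects to $\Lambda$. This conjugate is $\tL$, which proves (c).
\end{proof}

\section{A filtration of $\RL$}

In this section we build $\RL$ out of the algebras of its universal covering. We start with a description of the weighted KLR algebras of~\cite{W2} by divisibility conditions, in the manner of~\cite{GKV}. Lemma~\ref{straight}(c) is a form of the basis theorem of \cite[\S2.2]{W2}.

\subsection{Walls and straight elements}
Fix a \textbf{weighting}, that is, real numbers $\vartheta_h$ for the arrows and $\kappa_l$ for the marks. Colour $1,\dots,n$ by vertices so that $i$ is used $\beta(i)$ times. The group $\Sym_\beta$ of colour preserving permutations acts on $\RR^n$ and on $S=\kk[y_1,\dots,y_n]$.

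If $r\ne s$ have the same colour, the hyperplane $p_r=p_s$ is a \textbf{mirror}, with label $\pm(y_r-y_s)$. Let $S'$ be obtained from $S$ by inverting these labels. The nilHecke algebra $\NH\subset S'\rtimes\Sym_\beta$ is generated by $S$ and the operators $\partial_{rs}=(y_r-y_s)^{-1}((r\,s)-1)$.

A \textbf{wall} $H$ has an affine function $f_H$ on $\RR^n$ and a label $\varphi_H\in S$. There are two kinds:
\begin{itemize}
\item for each arrow $h:i\to j$ and indices $r,s$ of colours $i,j$, a wall with $f_H=p_s-p_r-\vartheta_h$ and $\varphi_H=Q_h(y_r,y_s)$;
\item for each $l$ and each $r$ of colour $o_l$, a wall with $f_H=p_r-\kappa_l$ and $\varphi_H=y_r-z_l$.
\end{itemize}
Different walls may have the same hyperplane $f_H=0$. A point is \textbf{regular} if it lies on no wall or mirror, and a \textbf{chamber} is a component of the set of regular points. For regular $p,q$ put
\[
 \varphi(p,q)=\prod_{f_H(p)>0>f_H(q)}\varphi_H,\qquad
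 \mathcal T(p,q)=\Big\{\sum_{w\in\Sym_\beta}x_ww\in\NH\Bigm| x_w\in\varphi(p,wq)S'\text{ for all }w\Big\}.
\]
These depend only on the chambers of $p$ and $q$. Since $\varphi(p,q')$ divides $\varphi(p,q)\varphi(q,q')$, we have $\mathcal T(p,q)\mathcal T(q,q')\subseteq\mathcal T(p,q')$. Also $w\in\mathcal T(wq,q)$.

Let $m(p,q)$ be the number of mirrors separating $p$ from $q$, and $\delta(p,q)$ the product of their labels. Call $x\in\mathcal T(p,q)$ \textbf{straight} if
\[
 x=\pm\frac{\varphi(p,q)}{\delta(p,q)}+\sum_{w:\ m(p,wq)<m(p,q)}x_ww.
\]
Say that $q$ is \textbf{between} $p$ and $q'$ if no wall or mirror separates $q$ from both of them.

\begin{Lemma}\label{straight}\leavevmode
\begin{enumerate}
\item If $q$ is between $p$ and $q'$, then a product of straight elements of $\mathcal T(p,q)$ and $\mathcal T(q,q')$ is straight.
\item Every $\mathcal T(p,q)$ contains a homogeneous straight element.
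\item If $x^{(w)}\in\mathcal T(p,wq)$ is straight for each $w\in\Sym_\beta$, then $\{x^{(w)}w\}$ is a basis of the right $S$-module $\mathcal T(p,q)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) The leading coefficients multiply correctly because $q$ is between $p$ and $q'$. For any other pair of permutations $u,w$ occurring in the two factors,
\[
 m(p,uwq')\le m(p,uq)+m(q,wq')<m(p,q)+m(q,q')=m(p,q').
\]

(b) Perturb the segment from $p$ to $q$ so that it crosses one hyperplane at a time. By (a), we may assume that it crosses just one. For a wall take $\varphi(p,q)$. For the mirror $p_r=p_s$ take $\partial_{rs}$, which lies in $\mathcal T(p,q)$ because $(r\,s)q$ is in the chamber of $p$.

(c) After multiplying on both sides by permutations, we may assume that the coordinates of each colour increase in $p$ and in $q$. Then $m(p,wq)$ is the length of $w$. The algebra $\NH$ has the $S$-basis $\{\partial_w\}$, where $\partial_w$ is $\pm\delta(p,wq)^{-1}w$ plus shorter terms. So if $w$ has maximal length in $x\in\mathcal T(p,q)$, then $x_w\in\delta(p,wq)^{-1}S$. Labels of walls are coprime to labels of mirrors in the factorial ring $S$, so $x_w\in\varphi(p,wq)\delta(p,wq)^{-1}S$. Subtracting an element of $x^{(w)}wS$ removes this term. Spanning follows by induction, and independence by triangularity.
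\end{proof}

Let $\Phi(p)=\prod_{f_H(p)>0}\varphi_H$. Let $\iota$ be the anti-involution of $\operatorname{Frac}(S)\rtimes\Sym_\beta$ which fixes $S$ and sends $w$ to $\operatorname{sgn}(w)w^{-1}$. For $x\in\mathcal T(p,q)$ define
\[
 x^*=\Phi(q)\,\iota(x)\,\Phi(p)^{-1},\qquad
 \deg x=\deg_{\NH}x+\tfrac12\big(\deg\Phi(q)-\deg\Phi(p)\big).
\]
Then $*$ is an involution which reverses products and preserves degrees. It sends $\varphi(p,q)$ to $\varphi(q,p)$ and $w\in\mathcal T(wq,q)$ to $\pm w^{-1}$, and it fixes the operators $\partial_{rs}$ used in~(b). Hence $\mathcal T(p,q)^*=\mathcal T(q,p)$ by~(c). A homogeneous straight element of $\mathcal T(p,q)$ has degree
\begin{equation}\label{degstraight}
 \#\{\text{walls separating $p$ from $q$}\}-2m(p,q).
\end{equation}

\subsection{The cyclotomic ideal}
Fix $L$ larger than every $|\vartheta_h|$ and $|\kappa_l|$ occurring in a wall. For $\bi\in I^\beta$ let $p_\bi$ be the point with coordinates $L,2L,\dots,nL$, arranged so that $kL$ has colour $i_k$ and the coordinates of each colour increase. Then
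\begin{equation}\label{iso}
 \R_\beta\cong\bigoplus_{\bi,\bj\in I^\beta}\mathcal T(p_\bi,p_\bj)
\end{equation}
as graded algebras with anti-involution. To see this, let $kL$ and $(k+1)L$ be the $r$th and $s$th coordinates of $p_\bi$. Send $y_ke(\bi)$ to $y_r$. Send $\psi_ke(\bi)$ to $\partial_{rs}$ if $i_k=i_{k+1}$, and to $\varphi(p_{s_k\bi},p_\bi)$ otherwise. This is the polynomial representation \cite[Proposition~3.12]{R}, so it is a homomorphism. Products of the $\psi_k$ along one reduced word for each permutation span $\R_\beta e(\bi)$ over the polynomials. By Lemma~\ref{straight}(a) and~(c) they map to a basis, which proves \eqref{iso}.

For a regular point $q$, consider the ideal
\[
 J(q)=\sum_{\bi,\bj}\mathcal T(p_\bi,q)\mathcal T(q,p_\bj)\subseteq\R_\beta.
\]
A \textbf{region} is a component of the complement of the walls alone. If $q$ and $q'$ are in the same region, then $1$ belongs to $\mathcal T(q,q')$ and to $\mathcal T(q',q)$. Hence $J(q)$ depends only on the $\Sym_\beta$-orbit of the region of~$q$.

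\begin{Lemma}\label{unbounded}
Either the closure of the region of $q$ has a least point for the coordinatewise order, or $J(q)\subseteq\II$.
\end{Lemma}

\begin{proof}
The closure is defined by inequalities of the forms $p_s-p_r\le c$, $p_r\le c$ and $p_r\ge c$. So it is closed under coordinatewise minima, and it has a least point if every coordinate is bounded below on it. Otherwise it contains a ray whose direction has a non-empty set $X$ of negative coordinates. The form of the inequalities then allows us to subtract the same large number from all $q_r$ with $r\in X$ without leaving the region. We do so.

By Lemma~\ref{straight}(c), $\mathcal T(p_\bi,q)$ is spanned over $S$ by elements $w^{-1}x$, where $p=wp_\bi$ and we may choose any straight $x\in\mathcal T(p,q)$. Take $r\in X$ with $p_r$ minimal, and let $p'$ be $p$ with $p_r$ replaced by $-L$. A hyperplane which does not involve $r$, or which involves $r$ and another element of $X$, does not separate $p'$ from $p$. The remaining hyperplanes do not separate $p'$ from~$q$. So $p'$ is between $p$ and $q$, and we may choose $x\in\mathcal T(p,p')\mathcal T(p',q)$. It is therefore enough to show that $J(p')\subseteq\II$.

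Up to $\Sym_\beta$, the chamber of $p'$ contains a point $\bar p_\bj$, obtained from some $p_\bj$ by changing the coordinate $L$ to $-L$. The point $p_\bj$ is between $\bar p_\bj$ and every $wp_\bi$. So Lemma~\ref{straight} gives
\[
 \mathcal T(p_\bi,\bar p_\bj)=\mathcal T(p_\bi,p_\bj)\,\varphi(p_\bj,\bar p_\bj).
\]
Applying $*$ as well, we see that $J(\bar p_\bj)$ is generated by $\varphi(p_\bj,\bar p_\bj)\varphi(\bar p_\bj,p_\bj)$. This is the generator of $\II$ attached to $\bj$.
\end{proof}

\subsection{Inflation from a covering}
Let $\tG$ be a covering whose fibres are totally ordered. For a word $\ba=(a_1,\dots,a_n)$ in its vertices define
\begin{equation}\label{degword}
 \deg\ba=\sum_{k=1}^n\ \sum_{\substack{\pi b=\pi a_k\\ b>a_k}}\big(\alpha_b,\ \tL-\alpha_{a_1}-\dots-\alpha_{a_{k-1}}\big).
\end{equation}

\begin{Defn}\label{inflated}
The algebra $\RL$ is \textbf{inflated} from $\tG$ if there are total orders on the fibres and on $\PP(\tG)$, algebra homomorphisms $\rho_\gamma:\R_\beta\to\tR_\gamma$ and linear maps $\Theta_\gamma:\tR_\gamma\to\R_\beta$, for $\gamma\in\PP(\tG)$, with the following properties.
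\begin{enumerate}
\item $x\,\Theta_\gamma(\tilde x)=\Theta_\gamma(\rho_\gamma(x)\tilde x)$ and $\Theta_\gamma(\tilde x)^*=\Theta_\gamma(\tilde x^*)$.
\item On $e(\ba)\tR_\gamma e(\bb)$ the map $\Theta_\gamma$ is homogeneous of degree $\deg\ba+\deg\bb$.
\item $\R_\beta=\II+\sum_\gamma\im\Theta_\gamma$, and $\Theta_\gamma$ induces a linear isomorphism
\[
 \tR^{\tL}_\gamma\xrightarrow{\ \sim\ }J^{\ge\gamma}/J^{>\gamma}.
\]
Here $J^{\ge\gamma}$ is the ideal $\II+\sum_{\gamma'\ge\gamma}\im\Theta_{\gamma'}$, and $J^{>\gamma}$ is defined similarly.
\end{enumerate}
\end{Defn}

The layers in (c) are projective over $\kk$, so this structure is preserved by base change.

The \textbf{weighted covering} attached to $(\vartheta,\kappa)$ has vertex set $I\times\RR$, arrows $(i,c)\to(j,c+\vartheta_h)$ for $h:i\to j$, and marked vertices $(o_l,\kappa_l)$. Its fibres have the order of $\RR$.

\begin{Prop}\label{weighted}
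$\RL$ is inflated from every weighted covering $\tG$.
\end{Prop}

\begin{proof}
A point $\omega\in\RR^n$ refines the colour $i$ of an index $r$ to the vertex $(i,\omega_r)$ of $\tG$. This identifies $\RR^n/\Sym_\beta$ with the set of $\gamma$ such that $\pi\gamma=\beta$, and $\Sym_\gamma$ with the stabilizer of $\omega$. Fix one $\omega$ for each $\gamma$.

\emph{Construction of the maps.} Define $\widetilde{\mathcal T}$ using $\tG$, $\gamma$ and the zero weighting. Its walls and mirrors are the translates by $-\omega$ of the walls and mirrors through $\omega$. So, for small $\epsilon>0$,
\[
 \widetilde{\mathcal T}(p,q)\subseteq\mathcal T(\omega+\epsilon p,\omega+\epsilon q).
\]
This inclusion preserves straight elements. It also preserves $*$ and degrees, because $\Phi(\omega+\epsilon p)/\widetilde\Phi(p)$ is $\Sym_\gamma$-invariant and independent of $p$.

Fix $\bi\in I^\beta$. For each word $\ba\in\tilde I^\gamma$ above $\bi$ there is a unique $w_\ba\in\Sym_\beta$ with $w_\ba p_\bi=p_\ba$. These elements represent the cosets $\Sym_\gamma\backslash\Sym_\beta$. Choose a homogeneous straight $x_\ba\in\mathcal T(p_\ba,\omega+\epsilon p_\ba)$ and put $\eta_\ba=w_\ba^{-1}x_\ba$.

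A hyperplane through $\omega$ does not separate $\omega+\epsilon p_\ba$ from $p_\ba$, by the choice of $L$. Any other hyperplane does not separate $\omega+\epsilon p_\ba$ from the points near $\omega$. Thus $\omega+\epsilon p_\ba$ is between $p_\ba$ and every regular point near $\omega$. Applying Lemma~\ref{straight}(a) and~(c) to $\mathcal T$ and $\widetilde{\mathcal T}$ gives
\begin{equation}\label{gate}
 \mathcal T(p_\bi,\omega+\epsilon q)=\bigoplus_{\pi\ba=\bi}\eta_\ba\,\widetilde{\mathcal T}(p_\ba,q),
\end{equation}
with multiplication by each $\eta_\ba$ injective.

Hence the $(\R_\beta,\tR_\gamma)$-bimodule $\bigoplus_{\bi,\bb}\mathcal T(p_\bi,\omega+\epsilon p_\bb)$ is free over $\tR_\gamma$ on the single element $\eta=\sum_\ba\eta_\ba$. Define $\rho_\gamma$ and $\Theta_\gamma$ by
\[
 x\eta=\eta\,\rho_\gamma(x),\qquad\Theta_\gamma(\tilde x)=\eta\,\tilde x\,\eta^*.
\]
Property (a) is immediate.

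For (b), let $kL$ be the $r$th coordinate of $p_\ba$. Consider the hyperplanes that involve $r$ alone, or $r$ and an index with a smaller coordinate in $p_\ba$. They correspond to the vertices $b$ in the fibre of $a_k$ which are marked, adjacent to an earlier letter of $\ba$, or equal to an earlier letter, counted with multiplicity. Such a hyperplane separates $p_\ba$ from $\omega+\epsilon p_\ba$ exactly when $b>a_k$. So \eqref{degstraight} gives $\deg\eta_\ba=\deg\ba$.

\emph{The layers.} Enlarge $\PP(\tG)$ temporarily by the finitely many $\gamma$ which come from least points of closed regions. Order this set so that $\gamma'>\gamma$ whenever $\sum_r\omega'_r<\sum_r\omega_r$. By \eqref{gate} and its image under $*$, we have $J(q)\subseteq\im\Theta_\gamma$ for all regular $q$ near $\omega$. By Lemma~\ref{unbounded}, every $J(q)$ is therefore contained either in $\II$ or in $\im\Theta_{\gamma'}$, where $\gamma'$ comes from the least point of the closed region of $q$. Since $e(\bi)\in J(p_\bi)$, it follows that $\R_\beta=\II+\sum_\gamma\im\Theta_\gamma$.

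The generator of $\widetilde\II$ attached to $\ba$ factors through $\bar p_\ba$. Therefore
\[
 \Theta_\gamma(\widetilde\II)\subseteq\sum_\ba J(\omega+\epsilon\bar p_\ba).
\]
The closed region of $\omega+\epsilon\bar p_\ba$ contains $\omega$, and $\bar p_\ba$ has a negative coordinate. So a least point of this region, if there is one, is strictly below $\omega$. Hence $\Theta_\gamma(\widetilde\II)\subseteq J^{>\gamma}$, and $\Theta_\gamma$ induces a surjection $\tR^{\tL}_\gamma\to J^{\ge\gamma}/J^{>\gamma}$. In particular the added $\gamma$ have zero layers, and we discard them.

By projectivity these surjections lift to a linear surjection $\bigoplus_\gamma\tR^{\tL}_\gamma\to\RL$. Both sides are projective $\kk$-modules of the same finite rank, by Lemma~\ref{cover}(b). So this map is bijective, which proves (c).
\end{proof}

\begin{Theorem}\label{universal}
For all $\Lambda$ and $\beta$, the algebra $\RL$ is inflated from the universal covering $\hG$.
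\end{Theorem}

\begin{proof}
Inflation is transitive. Given coverings $\Gamma''\to\Gamma'\to\Gamma$, compose the maps $\rho$ and the maps $\Theta$, and order both the lifts and the fibres lexicographically. Property (a) is preserved. The degrees \eqref{degword} add, by Lemma~\ref{cover}(a). The second filtration refines each layer of the first, which gives~(c). So, by Proposition~\ref{weighted}, $\RL$ is inflated from any $\Gamma'$ obtained by taking weighted coverings repeatedly.

Let $f:\hG\to\Gamma'$ be the canonical map, and let $B$ be the finite set of vertices of $\hG$ within distance $n+1$ of a marked vertex. Add a vertex $\infty$ to both quivers, joined by an edge $l$ to the $l$th marked vertex. Then $B\cup\{\infty\}$ is a tree, and $f$ is injective on the edges at each vertex.

Suppose that $f$ is not injective on $B$. Choose $a\ne b$ in $B$ with $f(a)=f(b)$, as close as possible in this tree. The path from $a$ to $b$ maps to a cycle which repeats no edge. Give one edge of this cycle weight~$1$ and all other edges of $\Gamma'$ weight~$0$, where the weight of the edge $l$ is $\kappa_l$. In the resulting weighted covering the images of $a$ and $b$ differ, and vertices with different images in $\Gamma'$ still have different images.

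After finitely many steps, $f$ is injective on $B$. It then identifies the full subquivers of $\hG$ and $\Gamma'$ within distance $n$ of the marked vertices. Definition~\ref{inflated} involves only these subquivers, so the Theorem follows.
\end{proof}

\section{A graded cellular basis of $\RL$}

We now show that for an isolated pair each layer in Theorem~\ref{universal} is a single cell.

\subsection{The basis}
Recall from \cite{GL,HM} that a basis $\{c_{\fs\ft}\mid\fs,\ft\in T(\gamma)\}$, with $\gamma$ running over a poset, is \textbf{cellular with respect to $*$} if $c_{\fs\ft}^*=c_{\ft\fs}$ and
\[
 c_{\fs\ft}\,x\equiv\sum_{\mathfrak v\in T(\gamma)}r_{\ft\mathfrak v}(x)\,c_{\fs\mathfrak v}
\]
modulo the basis elements for $\gamma'>\gamma$, with coefficients independent of $\fs$. It is \textbf{graded cellular} if $\deg c_{\fs\ft}=\deg\fs+\deg\ft$ for an integer valued function on the sets $T(\gamma)$.

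Suppose that $\xi=\hL-\gamma$ is extremal, and write $v_\xi$ as in \eqref{extvec}. Let $\ba=(j_1^{m_1},\dots,j_r^{m_r})$ and $\psi_\gamma=\psi_{w_0}e(\ba)$, where $w_0$ is the longest element of $\Sym_{m_1}\times\dots\times\Sym_{m_r}$. The nilHecke relations give $\psi_\gamma^*=\psi_\gamma$, and $\psi_\gamma y^\delta\psi_\gamma=\psi_\gamma$ for a monomial $y^\delta$. The degree of $\psi_\gamma$ is even.

\begin{Lemma}\label{matrix}
The algebra $A=\hR^{\hL}_\gamma$ is a matrix algebra over $\kk$. There are a finite set $T(\gamma)$, words $\bb^\ft$ and homogeneous $u_\ft\in e(\ba)\hR_\gamma e(\bb^\ft)$, for $\ft\in T(\gamma)$, such that $\{\psi_\gamma u_\ft\}$ is a basis of $\psi_\gamma A$ and $\{u_\fs^*\psi_\gamma u_\ft\}$ is a basis of $A$. The same holds for an extremal weight of any covering.
\end{Lemma}

\begin{proof}
Consider the idempotent $f=y^\delta\psi_\gamma$. Over any field, with $c_h=z_l=0$, the class of $fA$ is $v_\xi$. The $\xi$-weight space has rank one and $\dim fAf=\langle v_\xi,v_\xi\rangle=1$. So $fA$ is the only indecomposable projective module, and multiplication $Af\otimes fA\to A$ is bijective. By Theorem~\ref{KK}(a) and the graded Nakayama lemma, the same is true of this map over $\kk$, and $fAf=\kk f$.

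Finitely generated projective modules over a Laurent polynomial ring over $\Z$ are free~\cite{Swan}. Hence the graded projective $\kk$-modules $fAe(\bb)\cong\psi_\gamma Ae(\bb)$ have homogeneous bases. So $A$ is a matrix algebra, and we can choose the $u_\ft$. The elements $y^\delta\psi_\gamma u_\ft$ form a basis of $fA$, and the elements $u_\fs^*\psi_\gamma$ form a basis of $A\psi_\gamma=Af$. Their products are the $u_\fs^*\psi_\gamma u_\ft$.
\end{proof}

\begin{Defn}\label{psi}
Suppose that $(\Lambda,\beta)$ is isolated, and take the maps $\Theta_\gamma$ from Theorem~\ref{universal}. For $\gamma\in\PP$ and $\fs,\ft\in T(\gamma)$ define
\[
 \psi_{\fs\ft}=\Theta_\gamma(u_\fs^*\psi_\gamma u_\ft)+\II\in\RL,\qquad
 \deg\ft=\deg\bb^\ft+\deg u_\ft+\tfrac12\deg\psi_\gamma.
\]
\end{Defn}

\begin{Theorem}\label{basis}
Suppose that $(\Lambda,\beta)$ is isolated. Then $\{\psi_{\fs\ft}\}$ is a graded cellular basis of $\RL$ over $\kk$, with respect to $*$. It specializes to a cellular basis for all parameters over any commutative ring, and to a graded cellular basis for all homogeneous parameters.
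\end{Theorem}

\begin{proof}
These elements form a basis by Lemma~\ref{matrix} and Definition~\ref{inflated}(c). Parts (a) and (b) of that definition give $\psi_{\fs\ft}^*=\psi_{\ft\fs}$ and $\deg\psi_{\fs\ft}=\deg\fs+\deg\ft$. For $x\in\R_\beta$, part (a) also gives
\[
 \psi_{\fs\ft}\,x=\Theta_\gamma\big(u_\fs^*\cdot\psi_\gamma u_\ft\,\rho_\gamma(x^*)^*\big)+\II.
\]
Modulo $\widehat\II$, we can expand $\psi_\gamma u_\ft\,\rho_\gamma(x^*)^*$ in the elements $\psi_\gamma u_{\mathfrak v}$, with coefficients that do not involve $\fs$. Since $\Theta_\gamma(\widehat\II)\subseteq J^{>\gamma}$, the basis is cellular. The last sentence follows by base change.
\end{proof}

\subsection{Isolated pairs}

\begin{cor}\label{allLambda}
The pair $(\Lambda,\beta)$ is isolated for every $\Lambda$ if and only if there is no vertex $i$ with three distinct incident arrows, having other ends $j_1,j_2,j_3$, such that
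\[
 2\alpha_i+\alpha_{j_1}+\alpha_{j_2}+\alpha_{j_3}\le\beta.
\]
\end{cor}

\begin{proof}
Suppose that $\theta=2\alpha_i+\alpha_{j_1}+\alpha_{j_2}+\alpha_{j_3}\le\beta$, and take $\Lambda=\Lambda_i+\sum_j(\beta-\theta)(j)\Lambda_j$. Lift $\theta$ to the highest root of a $D_4$ subdiagram centred at the first base point, and lift $\beta-\theta$ to the other base points. This is a lift of defect~$1$.

Conversely, a non-extremal lift is conjugate to a dominant weight $\hL-\gamma$ with $\gamma\ne0$ and $\pi\gamma\le\beta$. In a tree on which $\gamma\ne0$, choose $a$ with $M=\gamma(a)$ maximal, as far as possible from the base point. Each child of $a$ has coefficient at most $M-1$. By dominance, the coefficients of the children sum to at least $2M-1$ if $a$ is the base point, and to at least $M$ otherwise. So $M\ge2$, and $\supp\gamma$ contains either three children of $a$, or two children and the parent of $a$. Projecting to $\Gamma$ gives the required $\theta\le\beta$.
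\end{proof}

\begin{Example}
Suppose that $\beta$ satisfies the condition of Corollary~\ref{allLambda}. Then so does every $\beta'\le\beta$. A word $\bb\in\hat I^\gamma$ with $F_\bb v_{\hL}\ne0$ therefore passes only through extremal weights, and $F_\bb v_{\hL}=v_{\hL-\gamma}$ by \eqref{def}. So $\psi_\gamma=e(\ba)$, and by \eqref{rank} we can identify $T(\gamma)$ with the set of these words. Both $e(\bb^\ft)$ and $u_\ft^*u_\ft$ span $e(\bb^\ft)Ae(\bb^\ft)$, so $\deg u_\ft=0$. Thus $\deg\ft$ is given by \eqref{degword}.

Now let $\Gamma$ be an oriented cycle. Then $\hG$ consists of $\ell$ lines, $\PP$ is the set of multipartitions in the block, and $T(\gamma)$ is the set of standard tableaux. A single weighted covering suffices in Theorem~\ref{universal}, with $\vartheta_h=-1$ and $\kappa_1\ll\dots\ll\kappa_\ell$. The inner sum in \eqref{degword} then counts the addable nodes minus the removable nodes of the same residue below the $k$th node. This is the degree function of~\cite{BKW}, so our basis has the same indexing and degrees as that of~\cite{HM}.
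\end{Example}

\section{An obstruction to cellularity}

This section proves that $\Rgen$ is neither cellular with respect to $*$ nor semisimple unless $(\Lambda,\beta)$ is isolated. The ground ring is now $\C$.

\subsection{A quadratic inequality}
Let $A$ be a finite dimensional algebra with an anti-involution~$*$. For a projective right module $P$, let $P^*$ be $P$ made into a left module using $*$. Define
\[
 \langle P,P'\rangle=\dim P\otimes_AP'^*,\qquad
 G(P)=\text{the trace of $x\otimes x'\mapsto x'\otimes x$ on }P\otimes_AP^*.
\]
If $f$ and $f'$ are idempotents, then $\langle fA,f'A\rangle=\dim fAf'^*$ and $G(fA)$ is the trace of $*$ on $fAf^*$. The function $G$ is additive, because the cross terms of a direct sum are interchanged. So, on the Grothendieck group of projective modules, we can define
\[
 D(x)=\langle x,x\rangle-G(x).
\]
The next inequality is of the kind called hypermetric in~\cite{DL}.

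\begin{Lemma}\label{hyper}
If $A$ is cellular with respect to $*$, then $D(x)\ge0$ for all $x$.
\end{Lemma}

\begin{proof}
Let $C^\gamma$ be the right cell modules and set $m_\gamma(P)=\dim P\otimes_A(C^\gamma)^*$. The cell layers of $A$ are $(C^\gamma)^*\otimes C^\gamma$, with $*$ interchanging the factors. Hence $\langle P,P'\rangle=\sum_\gamma m_\gamma(P)m_\gamma(P')$ and $G(P)=\sum_\gamma m_\gamma(P)$. So $D(x)=\sum_\gamma m_\gamma(x)(m_\gamma(x)-1)$, and each $m_\gamma(x)$ is an integer.
\end{proof}

For the cyclotomic KLR algebras of any quiver, with standard parameters, $G$ and $D$ are functions on $V_\Z$. The form above is the Shapovalov form, by \eqref{rank}. We extend $G$ and $D$ to $\mathbb Q\otimes V_\Z$.

\begin{Lemma}\label{recursion}
Suppose that $x$ has weight $\lambda$. Then $G(F_ix)=G(E_ix)+\lambda_iG(x)$. If $E_ix=0$, then
\[
 G(F_i^{(k)}x)=\tbinom{\lambda_i}{k}G(x)\qquad\text{and}\qquad
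 \langle F_i^{(k)}x,F_i^{(k)}x\rangle=\tbinom{\lambda_i}{k}\langle x,x\rangle.
\]
In particular, $G(v_\xi)=1$ for every extremal weight $\xi$.
\end{Lemma}

\begin{proof}
For the first formula we may take $x=F_\bj v_\Lambda$. The isomorphisms in Theorem~\ref{KK}(b) commute with $*$, which acts on $M$ by $x'\otimes x''\mapsto x''^*\otimes x'^*$. Multiply them by $e(\bj)$ on both sides and take traces. The traces coming from $M'$, $M$ and $\RL$ are $G(F_ix)$, $G(E_ix)$ and $G(x)$, which proves the formula. The other two formulas follow by induction on $k$ from $E_iF_i^{(k)}x=(\lambda_i-k+1)F_i^{(k-1)}x$. The last claim follows from \eqref{extvec}.
\end{proof}

\subsection{The generic algebra}
Fix real numbers $\vartheta_h,\kappa_l$ which are linearly independent over~$\mathbb Q$. The \textbf{generic algebra} $\Rgen$ is $\RL$ with $Q_h=v-u-\vartheta_h$ and $z_l=\kappa_l$. From now on $\tG$ is the weighted covering attached to $(\vartheta,\kappa)$.

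Linear independence has two consequences. First, the image of a closed walk in $\tG$ traverses each arrow of $\Gamma$ equally often in both directions. In particular, $\tG$ has no multiple edges. Secondly, the $\ell$ marked vertices lie in different components of $\tG$.

Let $B_\gamma$ be the algebra $\tR^{\tL}_\gamma$ with the standard parameters.

\begin{Prop}\label{generic}
There is an isomorphism $\Rgen\cong\bigoplus_{\gamma\in\PP(\tG)}B_\gamma$ which preserves the function $D$.
\end{Prop}

\begin{proof}
With the generic parameters, $\tR^{\tL}_\gamma$ is isomorphic to $B_\gamma$ by a map which commutes with $*$: shift $y_ke(\ba)$ by the real coordinate of $a_k$. The $y_k$ are nilpotent in the finite dimensional graded algebra $B_\gamma$.

Use the notation of the proof of Proposition~\ref{weighted}. A polynomial $g\in S^{\Sym_\beta}$ gives a central $*$-invariant element of $\R_\beta$, and $\rho_\gamma(g)=g$. So $g$ acts on the layer $J^{\ge\gamma}/J^{>\gamma}$ with the single eigenvalue $g(\omega)$. These polynomials separate the orbits of the points $\omega$. Their generalized eigenspaces therefore decompose $\Rgen$ into $*$-stable ideals $A_\gamma$, each mapping isomorphically onto one layer.

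Thus $\Theta_\gamma$ induces a linear isomorphism $B_\gamma\to A_\gamma$ which commutes with $*$ and satisfies
\[
 x\,\Theta_\gamma(\tilde x)\,x'^*=\Theta_\gamma\big(\rho_\gamma(x)\,\tilde x\,\rho_\gamma(x')^*\big).
\]
It follows that $\rho_\gamma$ induces a homomorphism $A_\gamma\to B_\gamma$. This is injective because $A_\gamma$ acts faithfully on itself, so it is bijective. Taking $x$ and $x'$ to be idempotents shows that it preserves $\langle\ ,\ \rangle$ and $G$.
\end{proof}

\subsection{Obstructed weights}
A weight $\lambda$ of $V(\tL)$ is \textbf{obstructed} if
\[
 D(x)\le-(\defect\lambda+1)\qquad\text{for some $x\in V_\Z$ of weight $\lambda$.}
\]
We only need $D(x)<0$ in the end, but the stronger bound makes the following induction step possible.

\begin{Lemma}\label{step}
Suppose that $\lambda$ is obstructed, and that $\lambda+\alpha_a$ is either extremal or not a weight. Then $\lambda-k\alpha_a$ is obstructed for $1\le k\le\lambda_a$.
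\end{Lemma}

\begin{proof}
Put $d=\defect\lambda$, $m=\lambda_a$ and $u=k(m-k)$, and write $E=E_a$, $F=F_a$. Then $\lambda-k\alpha_a$ has defect $d+u$, and $\binom mk\ge1+u$. Choose $x$ of weight $\lambda$ with $D(x)\le-(d+1)$. If $\lambda+\alpha_a$ is not a weight, then Lemma~\ref{recursion} gives
\[
 D(F^{(k)}x)=\tbinom mkD(x)\le-(1+u)(d+1)\le-(d+u+1).
\]

Now suppose that $\xi=\lambda+\alpha_a$ is extremal. Put $N=\xi_a=m+2$, so that $N=d+1$ by \eqref{def}. Write $x=x_0+tFv_\xi$ with $Ex_0=0$. Here $Nt\in\Z$, since $Ex=Nt\,v_\xi$. The two summands are orthogonal, so $D(x)=D(x_0)+N(t^2-t)$. Hence $D(x_0)\le-\frac34N$.

For any $t'\in(k+1)t+\Z$, the vector $x'=F^{(k)}x_0+t'F^{(k+1)}v_\xi$ differs from $F^{(k)}x$ by an integer multiple of $F^{(k+1)}v_\xi$. So it lies in $V_\Z$, and
\[
 D(x')=\tbinom mkD(x_0)+\tbinom N{k+1}(t'^2-t').
\]
If $k=m$, we may take $t'=1-t$. Then $D(x')=D(x)$ and $u=0$, as required. If $k<m$, take $t'\in[0,1]$. Since $u\ge1$ and $N\ge4$,
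\[
 D(x')\le-\tfrac34N(1+u)\le-(N+u)=-(d+u+1).\qedhere
\]
\end{proof}

\begin{Lemma}\label{base}
Suppose that $\lambda=\tL-\gamma$ is a non-extremal weight, and that every $\lambda+\alpha_a$ is either extremal or not a weight. Then $\lambda$ is dominant. If $\supp\gamma$ contains no cycle, then $\lambda$ is obstructed.
\end{Lemma}

\begin{proof}
Let $d=\defect\lambda\ge1$, and let $Y\subseteq\supp\gamma$ be the non-empty set of $a$ such that $\lambda+\alpha_a$ is a weight. If $a\in Y$ then $\lambda_a=d-1$ by \eqref{def}, and otherwise $\lambda_a\ge0$. So $\lambda$ is dominant.

Let $a\in Y$ and $\xi=\lambda+\alpha_a$. Suppose that $b$ is adjacent to $a$ and $\lambda_b=0$. Then $\xi_b=-1$, so $\xi+\alpha_b$ is a weight. Its $a$-coordinate is $d\ge1$, so $\lambda+\alpha_b$ is a weight. Hence $b\in Y$ and $d=1$. At least one such $b$ exists: as $\xi_a=d+1\ge2$, the extremal weight $\xi$ is not $\tL$, so it is not dominant. We conclude that $d=1$, that $\lambda_a=0$ for $a\in Y$, and that $\lambda_b\ge1$ whenever $b\notin Y$ is adjacent to $Y$.

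For $a\in Y$ put $x_a=F_av_{\lambda+\alpha_a}$. Then $\langle x_a,x_a\rangle=G(x_a)=2$ by Lemma~\ref{recursion}. For $a\ne b$,
\[
 \langle x_a,x_b\rangle=\langle E_bv_{\lambda+\alpha_a},E_av_{\lambda+\alpha_b}\rangle.
\]
Both vectors on the right equal $v_{\lambda+\alpha_a+\alpha_b}$ if $a$ and $b$ are adjacent, and both vanish otherwise.

Assume now that $\supp\gamma$ is a forest. If some $a\in Y$ has three neighbours $b_1,b_2,b_3\in Y$, then
\[
 D(x_{b_1}+x_{b_2}+x_{b_3}-x_a)=(8-6)-4=-2,
\]
so $\lambda$ is obstructed.

Otherwise, a component of $Y$ is a path $a_1,\dots,a_r$. Successive reflections show that $\zeta=\lambda+\alpha_{a_1}+\dots+\alpha_{a_r}$ is extremal. Its coordinates on the path are non-negative and sum to~$2$. A vertex $b\in\supp\gamma$ off the path has at most one neighbour on it, and then $\lambda_b\ge1$. So $\zeta_b\ge0$, and this also holds outside $\supp\gamma$. Thus $\zeta$ is dominant, so $\zeta=\tL$. This is impossible, because each component of $\tG$ has at most one mark.
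\end{proof}

\begin{Lemma}\label{cycle}
Suppose that $\lambda=\tL-\gamma$ is a dominant weight and that $\supp\gamma$ contains a cycle. Then $\pi\lambda+\alpha_i$ has a non-extremal lift, for some $i\in I$.
\end{Lemma}

\begin{proof}
Write $\mu=\pi\lambda=\Lambda-\beta$. We first find $\beta'<\beta$ such that $\Lambda-\beta'$ has a non-extremal lift.

Let $\Gamma'$ be the subgraph of $\Gamma$ traversed by the image of the cycle, and let $\operatorname{val}(j)$ be the valency of $j$ in $\Gamma'$. The image of the cycle never backtracks, and it traverses each edge of $\Gamma'$ in both directions. Hence $\Gamma'$ is connected, is not a cycle, and satisfies
\[
 2\le\operatorname{val}(j)\le\beta(j)\qquad\text{for all }j\in\Gamma'.
\]
So the edges of $\Gamma'$ are partitioned into \emph{chains}: paths whose ends, possibly equal, have valency at least $3$ and whose other vertices have valency $2$.

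Walk along a shortest path in $\supp\beta$ from a marked vertex to $\Gamma'$, arriving at $j$. Continue the walk, and name its last vertices $u_1,\dots,u_m$, as follows.
\begin{itemize}
\item If $\operatorname{val}(j)\ge3$, stop. Here $m=1$ and $u_1=j$.
\item If $j$ is inside a chain with distinct ends, put $u_1=j$ and continue to one end $u_m$.
\item If $j$ is inside a chain whose ends are equal, continue to that end and call it $u_1$. If $\operatorname{val}(u_1)\ge4$, stop. Otherwise, continue along the other chain at $u_1$ to its far end $u_m$.
\end{itemize}
The vertices of the walk are distinct. Call those before $u_1$ the \emph{tail}. In each case $\Gamma'$ has three distinct edges which are not on the walk, one at $u_1$ and two at $u_m$, whose other ends $j_1,j_2,j_3$ are not among the $u_k$. Put
\[
 \beta'=\sum_{i\in\text{tail}}\alpha_i+2\sum_{k=1}^m\alpha_{u_k}+\alpha_{j_1}+\alpha_{j_2}+\alpha_{j_3}.
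\]
Outside $\Gamma'$ the coefficients of $\beta'$ are at most $1$, and at each $u_k$ the coefficient is $2$. At any other vertex of $\Gamma'$ the coefficient is at most the valency, since a tail vertex in $\Gamma'$ also meets an edge of $\Gamma'$ on the walk. As $\beta(u_m)\ge3$, we obtain $\beta'<\beta$.

Lift the walk and the three edges to $\hG$. Reflecting $\hL$ successively in the lifted tail vertices subtracts each of their simple roots once, giving an extremal weight $\xi$. The remaining lifted vertices form a diagram of type $D_{m+3}$, whose highest root $\theta$ satisfies $(\xi,\theta)=2$. So $\xi-\theta$ is a lift of $\Lambda-\beta'$ of defect $1$. Its image in $\tG$ is non-extremal by Lemma~\ref{cover}(c).

Now choose $\beta'<\beta$, with a non-extremal lift $\lambda'$ of $\Lambda-\beta'$, so that $\nu=\beta-\beta'$ has minimal height. Suppose that $(\Lambda-\beta',\alpha_i)>0$ for some $i\in\supp\nu$. Then $\lambda'_a>0$ for some $a$ above $i$, and $\lambda'-\alpha_a$ is a non-extremal weight by \eqref{def}. Minimality forces $\nu=\alpha_i$, as required.

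It remains to exclude the case that $(\mu+\nu,\alpha_i)\le0$ for all $i\in\supp\nu$. As $\mu$ is dominant, this would give $(\nu,\alpha_i)\le0$ for all $i\in I$, and
\[
 0\ge(\mu+\nu,\nu)=(\Lambda,\nu)+\big(-(\beta',\nu)\big).
\]
Both terms on the right are non-negative, so both vanish. Then $\supp\nu$ has no marked vertex and no neighbour in $\supp\beta\setminus\supp\nu$. This is impossible, because every component of $\supp\beta$ contains a marked vertex.
\end{proof}

\begin{Theorem}\label{obstructed}
If a weight $\mu$ of $V(\Lambda)$ has a non-extremal lift to $\tG$, then it has an obstructed lift.
\end{Theorem}

\begin{proof}
Let $\mathscr X$ be the set of weights with a non-extremal lift. Since simple reflections lift, $\mathscr X$ is stable under the Weyl group. We argue by induction on the height of $\Lambda-\mu$.

Suppose first that no $\mu+\alpha_i$ lies in $\mathscr X$. Then any non-extremal lift $\tL-\gamma$ of $\mu$ satisfies the hypothesis of Lemma~\ref{base}. So it is dominant, and $\supp\gamma$ has no cycle by Lemma~\ref{cycle}. Hence it is obstructed.

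Otherwise, choose $i$ with $\mu+\alpha_i\in\mathscr X$, and then the largest $k$ with $\mu'=\mu+k\alpha_i\in\mathscr X$. Reflecting $\mu$ shows that $k\ge-\mu_i$, so $\mu'_i\ge k$. By induction, $\mu'$ has an obstructed lift $\lambda$. By the maximality of $k$, for each $a$ above $i$ the element $\lambda+\alpha_a$ is extremal or not a weight.

By Lemma~\ref{cover}(a) there are distinct vertices $a_1,\dots,a_r$ above $i$, all with $\lambda_{a_s}>0$, such that
\[
 k=\lambda_{a_1}+\dots+\lambda_{a_{r-1}}+k',\qquad 1\le k'\le\lambda_{a_r}.
\]
Apply Lemma~\ref{step} successively, reflecting at $a_1,\dots,a_{r-1}$ and then subtracting $k'\alpha_{a_r}$. Its hypothesis holds at each step, since the earlier reflections fix $\alpha_{a_s}$. The result is an obstructed lift of $\mu$.
\end{proof}

\subsection{Proof of the Main Theorem}
Theorem~\ref{basis} shows that (a) implies (b), and it proves the statements about the basis. Clearly (b) implies (c).

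If (c) holds, then $D\ge0$ on each $B_\gamma$, by Lemma~\ref{hyper} and Proposition~\ref{generic}. The same is true if (d) holds. Indeed, the classes of the simple $B_\gamma$-modules are then an orthonormal basis, and $G$ takes the values $\pm1$ on them. So $D(x)$ is a sum of terms $m(m\pm1)$ with $m\in\Z$.

In either case, Theorem~\ref{obstructed} shows that every lift of $\Lambda-\beta$ to $\tG$ is extremal. This gives (d), by Lemma~\ref{matrix} and Proposition~\ref{generic}. It also gives (a), by Lemma~\ref{cover}(c) applied to $\hG\to\tG$. \qed

\begin{cor}\label{trees}
Suppose that $\Gamma$ is a tree, that $\Lambda$ is a fundamental weight and that $\Lambda-\beta$ is a weight. Then the complex algebra $\RL$ with standard parameters is cellular with respect to $*$ if and only if $\Lambda-\beta$ has defect zero.
\end{cor}

\begin{proof}
The marked component of $\tG$ is $\Gamma$ itself. So $\Lambda-\beta$ is its own unique lift, and $\RL=B_\beta$. Apply Lemma~\ref{matrix} if the defect is zero, and Theorem~\ref{obstructed} and Lemma~\ref{hyper} otherwise.
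\end{proof}

\end{document}
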